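\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\KL}{KL}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Berry's Model without Randomness]{Berry's Model without Randomness: a Fourth Moment Theorem for Arbitrary Sums of Planar Waves}
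\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite sum of plane waves on $\R^2$ with a common wavelength and no dominant term has an approximately Gaussian value distribution. Directions and phases are arbitrary: no randomness, rational independence or equidistribution is assumed. In particular, such sums converge locally to Berry's Random Wave model if and only if their covariances converge to $J_0$. The result holds even though polyspectra of high order may diverge. A variational argument shows that any counterexample produces another one whose directions lie in boundedly many rotated copies of a number field of bounded degree. For those, we deduce from Vojta's height inequality that all polyspectra tend to zero.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

The \emph{Random Wave} model rests on a heuristic of Berry \cite{Berry1977}: a superposition of many plane waves of the same wavelength should look like a Gaussian field. For independent uniform phases this is the Central Limit Theorem, and the limit field is by now well understood. For instance, Grotto, Maini and Todino \cite{GMT} found the variance asymptotics of all its polyspectra by relating them to Pearson's random walk. The waves that the model is meant to describe, however, are deterministic. The only random object is the point of observation, and at that point the phases obey every integer relation that holds among the wave vectors. Derivations of the model from deterministic sums have therefore relied on hypotheses which make such relations absent or rare (see Remark \ref{rmk:biblio}).

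Our main result, Theorem \ref{thm:main}, shows that in the plane \emph{no hypothesis of this kind is needed}. The reason is not that relations are always rare. The recent counterexamples to Erd\H{o}s' unit distance conjecture provide unit vectors with so many relations that high moments diverge, so the method of moments cannot be applied directly. We first replace a hypothetical non-Gaussian wave by an extremal one, which turns out to be arithmetic, and only then compute moments. This second step uses, as a black box, the recently announced height inequality of Vojta (see Remark \ref{rmk:vojta}).

\subsection*{Notation}
We identify $\R^2$ with $\CC$, and $S^1$ is the unit circle. The \emph{rank} of a subset of $\R^d$ is the dimension of its span over $\Q$. Hermite polynomials are denoted by $H_q$. Shannon entropy, mutual information and relative entropy are denoted by $\mathsf H$, $\mathsf I$ and $\KL$. Constants $C$ may change from line to line, and subscripts indicate their dependencies.

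\subsection{Sums of Plane Waves}
Let $A=-A$ be a finite subset of $\R^d\setminus\{0\}$. A \emph{coefficient vector} on $A$ is a function $c:A\to\CC$ with $c(-a)=\overline{c(a)}$. We write $\norm{c}$ and $\norm{c}_\infty$ for its $\ell^2$ and $\ell^\infty$ norms, and set
\begin{equation*}
 f_c(x)=\sum_{a\in A}c(a)e^{ia\cdot x},\qquad x\in\R^d.
\end{equation*}
Let $x$ be uniform in the ball $B_R$. By the Kronecker--Weyl theorem, as $R\to\infty$ the function $f_c(x+\cdot)$ converges in law to the stationary field
\begin{equation*}
 U_c(y)=\sum_{a\in A}c(a)\omega(a)e^{ia\cdot y},
\end{equation*}
where $\omega$ is a Haar distributed character of the additive group generated by $A$. Thus the law of $F_c=U_c(0)$ is the \emph{value distribution} of $f_c$. It has mean zero and variance $\norm{c}^2$. \emph{Berry's model} is the centered Gaussian field $U$ on $\R^2$ with covariance $J_0(|x-y|)$.

\subsection{Polyspectra}
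The polyspectra of $f_c$, per unit volume, are the numbers $\E H_q(F_c)=\lim_{R}|B_R|^{-1}\int_{B_R}H_q(f_c)$. They are governed by closed walks with steps in $A$, since
\begin{equation}\label{eq:moments}
 \E F_c^q=\sum_{a_1+\dots+a_q=0}c(a_1)\cdots c(a_q).
\end{equation}
We call $A$ a \emph{Sidon set} if each nonzero vector equals $a+b$ for at most two ordered pairs $(a,b)\in A^2$. Subsets of $S^1$ are Sidon sets, because two distinct circles meet at most twice. As in \cite{Zygmund}, a closed walk of four unit steps in the plane then consists of two pairs of opposite steps, and inclusion--exclusion gives
\begin{equation}\label{eq:fourth}
 \E F_c^4=3-3\sum_{a\in A}|c(a)|^4,\qquad A\subset S^1,\quad\norm{c}=1.
\end{equation}

\subsection{Gaussian Limits}
The main result takes the form of a Fourth Moment Theorem, like that of Nualart and Peccati for Wiener chaos \cite{NP}.

\begin{theorem}\label{thm:main}
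Let $c_n$ be coefficient vectors on \textbf{arbitrary} finite symmetric sets $A_n\subset S^1$, with $\norm{c_n}=1$. The following are equivalent:
\begin{enumerate}
 \item $\norm{c_n}_\infty\to0$;
 \item $\E F_{c_n}^4\to3$;
 \item $F_{c_n}$ converges in law to a standard Gaussian variable.
\end{enumerate}
\end{theorem}

In other words, for every $\epsilon>0$ there is $\delta>0$ such that any normalized sum of planar waves of unit frequency with coefficients at most $\delta$ is within $\epsilon$ of the Gaussian law in Kolmogorov distance. In particular it is positive on about half of the plane, and its supremum tends to infinity as $\delta\to0$.

\begin{corollary}\label{cor:berry}
In the setting of Theorem \ref{thm:main}, $U_{c_n}$ converges in law in $C^\infty(\R^2)$ to Berry's model if and only if $\E[U_{c_n}(0)U_{c_n}(y)]\to J_0(|y|)$ for all $y$. More generally, if $\norm{c_n}_\infty\to0$ and $\sum_a|c_n(a)|^2\delta_a\to\mu$ weakly, then $U_{c_n}$ converges in law to the Gaussian field with spectral measure $\mu$.
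\end{corollary}

Theorem \ref{thm:main} follows from the next two results. The first one holds in any dimension. We measure the deviation from the Gaussian law by
\begin{equation*}
 \mathcal D(c)=e^{\norm{c}^2/2}\,\E e^{iF_c}-1 .
\end{equation*}

\begin{theorem}\label{thm:rank}
Let $c$ be a coefficient vector on a Sidon set $A\subset\R^d$, with $\mathcal D(c)\neq0$. There is a coefficient vector $v$ on $A$ such that $|v|\le|c|$ pointwise and
\begin{equation*}
 |\mathcal D(v)|\ge\frac{|\mathcal D(c)|}2,\qquad
 \rank(\supp v)\le\frac{2\norm{c}^4e^{\norm{c}^2}}{|\mathcal D(c)|^2}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm:poly}
For every $q\ge1$ there is $\kappa>0$ with the following property. If $A\subset S^1$ has rank at most $r$ and $\norm{c}=1$, then
\begin{equation*}
 |\E H_q(F_c)|\le C_{q,r}\norm{c}_\infty^{\kappa}.
\end{equation*}
\end{theorem}

\begin{remark}\label{rmk:sharp}
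Three natural extensions of these statements are false.
\begin{itemize}
\item (Moments) The rank bound in Theorem \ref{thm:poly} cannot be dropped. The construction in \cite{unit} gives constants $Q\in\N$, $\gamma>0$ and CM fields $K$ of degree $2g\to\infty$ such that the set $A$ of elements of $Q^{-1}\mathcal O_K$ with all conjugates of modulus one has size $N\ge e^{\gamma g}$. By a packing argument in $\CC^g$, sums of $k$ elements of $A$ take at most $(2kQ+1)^{2g}$ values. For $c\equiv N^{-1/2}$, the Cauchy--Schwarz inequality gives $\E F_c^{2k}\ge N^k(2kQ+1)^{-2g}$, which diverges if $k$ is large.
\item (Other curves) On a parabola, small coefficients do not force a Gaussian limit, as theta sums show \cite{Marklof}.
\item (Higher dimension) Nor do they on $S^2$. If $f$ is an almost Gaussian planar wave, then $f(x/\sqrt2)\cos(z/\sqrt2)$ has unit frequency in $\R^3$ and small coefficients, but it is far from Gaussian.
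\end{itemize}
\end{remark}

\begin{remark}\label{rmk:biblio}
The closest earlier results are the following.
\begin{itemize}
\item (Independent directions) Romaniega and Sartori \cite{RS} and Ingremeau and Rivera \cite{IR} obtain Gaussian local limits for deterministic waves, in any dimension, when the directions are rationally independent.
\item (Lattice circles) Bourgain \cite{Bourgain} and Buckley and Wigman \cite{BW} treat toral eigenfunctions for a density one set of eigenvalues, for which \cite{BB} bounds the number of relations. See \cite{XZ} for recent work on six-term relations. Uniform $L^p$ bounds for all eigenfunctions of the standard two-torus are proved in \cite{T2}, where Vojta's inequality yields a finite covering theorem for nondegenerate zero sums. Lattice circles have rank two. The idea of passing from Vojta's inequality to moments through a covering statement, which we follow in Sections \ref{sec:heights} and \ref{sec:walks}, is taken from \cite{T2}.
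\item (Fourth moment conditions) Soundararajan and Xu \cite{SX} prove a Central Limit Theorem for random multiplicative functions under a fourth moment condition. Their proof needs a martingale decomposition with small increments, which a general set of directions does not provide.
\end{itemize}
\end{remark}

\begin{remark}\label{rmk:vojta}
Our only non-classical input is Theorem \ref{thm:vojta} below, the empty-boundary case of Vojta's height inequality \cite{Vojta}. Its proof is very recent and is due to OpenAI; we rely on \cite{T2} for this fact and have not checked that proof. A reader who prefers to regard the inequality as a conjecture should read Theorems \ref{thm:main}, \ref{thm:poly} and Corollary \ref{cor:berry} as conditional on it. Section \ref{sec:rank} does not use it. That section already proves Theorem \ref{thm:main} unless the energy concentrates on rotated number fields of bounded degree (Corollary \ref{cor:nonarith}). We obtain no rate in Theorem \ref{thm:main}.
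\end{remark}

Section \ref{sec:rank} contains the proof of Theorem \ref{thm:rank} and the passage to number fields. Section \ref{sec:heights} derives a covering lemma from Vojta's inequality. In Section \ref{sec:walks} we count closed walks and prove the remaining statements.

\section{Reduction to Number Fields}\label{sec:rank}

\subsection{Extremal Waves}
The law of $F_v$ is unchanged along a torus of phase shifts, whose dimension is the rank of $\supp v$. On the other hand, the Sidon property bounds the Hilbert--Schmidt norm of the Hessian of $\mathcal D$ along this torus. At a maximum of a penalized functional the two facts are compatible only if the torus has small dimension. The final comparison of a trace with a Hilbert--Schmidt norm is reminiscent of the rank bounds for design matrices in \cite{BDWY}.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Coefficient vectors form a real Euclidean space with scalar product $\langle u,v\rangle=\sum_a u(a)\overline{v(a)}$. Choose $|\zeta|=1$ with $\zeta\mathcal D(c)=|\mathcal D(c)|$, and put
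\begin{equation*}
 \Psi(v)=\operatorname{Re}\big(\zeta\mathcal D(v)\big)-\eta\norm{v}^2,\qquad \eta=\frac{|\mathcal D(c)|}{2\norm{c}^2}.
\end{equation*}
Let $v$ maximize $\Psi$ on the compact set $\mathcal K=\{v:|v|\le|c|\}$. Then $|\mathcal D(v)|\ge\Psi(v)\ge\Psi(c)=|\mathcal D(c)|/2$.

Let $m:\R^d\to\R$ be $\Q$-linear, and set $u=imv$. Since $e^{itm}$ is a character, invariance of Haar measure shows that $t\mapsto\Psi(e^{itm}v)$ is constant. Differentiating twice,
\begin{equation*}
 \Psi''(v)[u,u]+\Psi'(v)[-m^2v]=0 .
\end{equation*}
For small $t>0$ we have $(1-tm^2)v\in\mathcal K$, so the second term is nonpositive. Hence $\Psi''(v)[u,u]\ge0$. As $\langle u,v\rangle=0$, this inequality reads
\begin{equation}\label{eq:hessian}
 2\eta\norm{u}^2\le e^{\norm{v}^2/2}\operatorname{Re}\Big(\zeta\,\E\big[(\norm{u}^2-F_u^2)e^{iF_v}\big]\Big).
\end{equation}

The vectors $imv$ form a real vector space of dimension $r=\rank(\supp v)$. Let $u_1,\dots,u_r$ be an orthonormal basis of it, and let $\Pi(a,b)=\sum_ju_j(a)u_j(b)$. Then
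\begin{equation*}
 \sum_{j=1}^r(F_{u_j}^2-1)=\sum_{a+b\ne0}\Pi(a,b)\,\omega(a+b),\qquad
 \sum_{a,b}|\Pi(a,b)|^2=\sum_{j,k}\langle u_j,u_k\rangle^2=r .
\end{equation*}
By the Sidon property the first sum has $L^2$ norm at most $\sqrt{2r}$. Summing \eqref{eq:hessian} over the basis we get $2\eta r\le e^{\norm{c}^2/2}\sqrt{2r}$, which is the stated bound.
\end{proof}

\subsection{Directions of Bounded Rank}

\begin{lemma}\label{lem:cosets}
A finite set $A\subset S^1$ of rank $r$ is contained in at most $2^r$ sets $wK$, where $w\in S^1$ and $K\subset\CC$ is a single number field of degree at most $C_r$.
\end{lemma}

\begin{proof}
Identify the $\Q$-span of $A$ with $\Q^r$. The maps $z\mapsto z$ and $z\mapsto\bar z$ are given by linear forms $\ell_1,\ell_2$ with complex coefficients. For an automorphism $\tau$ of $\CC$, let $\ell_i^\tau$ be obtained by applying $\tau$ to the coefficients, so that $\ell_1^\tau(z)=\tau(z)$ on $\Q^r$. The quadrics $\ell_1^\tau\ell_2^\tau=1$, for all $\tau$, cut out an algebraic subset of $\CC^r$ containing $A$. By B\'ezout's inequality the degrees of its irreducible components add up to at most $2^r$.

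Let $Y$ be a component of positive dimension containing some $w\in A$. On $Y$, the function $g_\tau=\ell_1^\tau/\tau(w)$ and its reciprocal are both given by linear forms. On the normalization of the projective closure of $Y$ we thus have $-Z\le\operatorname{div}g_\tau\le Z$, where $Z$ is the pullback of the hyperplane at infinity. The multiplicities of $Z$ add up to at most $\deg Y$, which leaves at most $3^{\deg Y}$ possible divisors. Since $g_\tau(w)=1$, the divisor determines $g_\tau$. So the vector $(z/w)_{z\in A\cap Y}$ has at most $3^{\deg Y}$ images under automorphisms of $\CC$, and it generates a number field of at most that degree. Components which are points need no argument. Take for $K$ the compositum of these fields.
\end{proof}

\begin{corollary}\label{cor:nonarith}
Let $c_n$ be as in Theorem \ref{thm:main}. Suppose that, for every $D$, $\sum_{a\in wK}|c_n(a)|^2\to0$ uniformly over $w\in S^1$ and number fields $K$ of degree at most $D$. Then $F_{c_n}$ converges in law to a standard Gaussian variable.
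\end{corollary}

\begin{proof}
Otherwise $|\mathcal D(tc_n)|\ge\epsilon$ along a subsequence, for some $t\in\R$ and $\epsilon>0$. Theorem \ref{thm:rank} gives $v_n$ with supports of bounded rank, $|v_n|\le|tc_n|$ and $|\mathcal D(v_n)|\ge\epsilon/2$. By Lemma \ref{lem:cosets}, $\norm{v_n}\to0$. This forces $\mathcal D(v_n)\to0$, a contradiction.
\end{proof}

This covers the first example of Remark \ref{rmk:sharp}. There, ratios of elements of $A$ have bounded height, so by Northcott's theorem only boundedly many of them have degree at most $D$.

\section{Heights and Linear Equations}\label{sec:heights}

We write $h$ for the absolute logarithmic height of an algebraic number or of a projective point, and refer to \cite{BG} for its standard properties. In particular
\begin{equation*}
 h(1/y)=h(y),\qquad h(yy')\le h(y)+h(y'),\qquad h(y_1+\dots+y_k)\le\sum_ih(y_i)+\log k.
\end{equation*}
The height of a linear subspace is the height of its Pl\"ucker vector. For a number field $K$, let $d(K)=\log|\operatorname{disc}K|/[K:\Q]$. A prime ideal $\mathfrak p$ of $K$ has \emph{weight} $\lambda_{\mathfrak p}=\log N\mathfrak p/[K:\Q]$. For a finite family $y$ in $K^*$, we let $\rad(y)$ be the total weight of the primes at which some $y_i$ has a zero or a pole. The poles of a single $y_i$ have total weight at most $h(y_i)$, so $\rad(y)\le2\sum_ih(y_i)$.

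\begin{theorem}[Vojta's inequality, see \cite{Vojta,T2}]\label{thm:vojta}
Let $V$ be a smooth projective variety over a number field $k$, with canonical divisor $K_V$ and an ample divisor $\mathcal A$. For every $D\ge1$ and $\epsilon>0$ there are a proper closed subset $Z\subset V$ and a constant $C$ such that
\begin{equation*}
 h_{K_V}(P)\le d(k(P))+\epsilon h_{\mathcal A}(P)+C
\end{equation*}
for all $P\in V(\bar k)\setminus Z$ with $[k(P):k]\le D$.
\end{theorem}

We need a consequence which is uniform in the field and in the equation. As in \cite{CHM}, uniformity comes from considering many solutions at once. It is convenient to do this in an ultraproduct.

\subsection{Logarithmic Derivatives}
Fix a nonprincipal ultrafilter on $\N$, fields $K_\nu\subset\overline\Q$ of degree at most $D$, and real numbers $s_\nu$ tending to infinity along the ultrafilter. Let $\FF$ be the ultraproduct of the $K_\nu$. For $y=(y_\nu)\in\FF$ put
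\begin{equation*}
 h^\circ(y)=\lim_\nu h(y_\nu)/s_\nu\in[0,\infty],
\end{equation*}
and define in the same way $h^\circ$ of a subspace and $\rad^\circ$ of a finite family. The elements with $h^\circ=0$ form a subfield, and we call them \emph{negligible}. For $x\in(\FF^*)^N$ consider the subspace
\begin{equation*}
 T(x)=\{(\partial x_i/x_i)_{i\le N}:\ \partial\text{ a derivation of }\FF\}\subset\FF^N .
\end{equation*}
Its dimension is the transcendence degree of $\Q(x)$. The next proof uses the covering trick of \cite{Vojta}.

\begin{lemma}\label{lem:gauss}
If $h^\circ(x_i)\le M$ for all $i$, then $h^\circ(T(x))\le D\rad^\circ(x)+C_DM$.
\end{lemma}

\begin{proof}
We may assume $t=\dim T(x)\ge1$. Fix an integer $p\geq 1$, and choose $p$-th roots $y_i$ of the $x_i$ in the ultrapower of $\overline\Q$. Let $Y\subset(\mathbb P^1)^N$ be the smallest $\overline\Q$-subvariety containing $y$. It is irreducible of dimension $t$. The points $y_\nu$ have bounded degree, and for almost all $\nu$ they lie on $Y$ and outside any given proper closed subset. Let $V\to Y$ be a resolution of singularities, defined over a number field $k$, and let $P_\nu\in V$ lie over $y_\nu$. Below, $O(1)$ is independent of $\nu$.

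Consider on $V$ the forms $\bigwedge_{i\in J}dy_i/y_i$ with $|J|=t$. Since $dx_i/x_i=p\,dy_i/y_i$, their values at $y$ are proportional to the Pl\"ucker coordinates of $T(x)$. Their poles are bounded by the sum $Z_0$ of the divisors of zeros and of poles of all the $y_i$. So they are global sections of $K_V+Z_0$, and for almost all $\nu$
\begin{equation*}
 h(T(x)_\nu)\le h_{K_V}(P_\nu)+2\sum_ih(y_{i,\nu})+O(1).
\end{equation*}
Outside a proper closed subset of $V$, an ample height is $O(1+\sum_ih(y_i))$. Theorem \ref{thm:vojta} with a small $\epsilon$ therefore gives
\begin{equation*}
 h(T(x)_\nu)\le d(\Q(y_\nu))+\frac3p\sum_ih(x_{i,\nu})+O(1).
\end{equation*}

The extension $\Q(y_\nu)/\Q(x_\nu)$ has bounded degree. It is unramified away from $p$ and from the zeros and poles of the $x_{i,\nu}$. By the Dedekind--Hensel bound for the different,
\begin{equation*}
 d(\Q(y_\nu))\le d(\Q(x_\nu))+D\rad(x_\nu)+O(1).
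\end{equation*}
The field $\Q(x_\nu)$ is generated by at most $D$ of the coordinates, hence by one combination of them with integer coefficients bounded in terms of $D$. Bounding the discriminant by that of the minimal polynomial, we get $d(\Q(x_\nu))\le C_D(1+\max_ih(x_{i,\nu}))$. Now divide by $s_\nu$, take the limit in $\nu$, and let $p\to\infty$.
\end{proof}

Call a sequence $x^1,x^2,\dots$ in $(\FF^*)^q$ \emph{homogeneous} if, for every $m$, the following data do not depend on the choice of $l_1<\dots<l_m$: which polynomials over $\Q$ vanish at $(x^{l_1},\dots,x^{l_m})$, and the value of $h^\circ$ on each rational function over $\Q$ defined at that point. Call it \emph{tame} if moreover
\begin{equation*}
 \max_ih^\circ(x^1_i)<\infty,\qquad\rad^\circ(x^1,\dots,x^m)=o(m).
\end{equation*}
For a tame sequence, write $i\sim j$ if $(x_i^1/x_j^1)/(x_i^2/x_j^2)$ is negligible. This is an equivalence relation on $\{1,\dots,q\}$, and the superscripts $1,2$ can be replaced by any two distinct ones. The next argument imitates the treatment of vanishing sums over function fields in \cite{BM}.

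\begin{lemma}\label{lem:split}
Let $(x^l)$ be tame, and let $b\in\FF^q$ satisfy $\sum_ib_ix^l_i=0$ for all $l$. Then $\sum_{i\in\mathcal C}b_ix_i^l=0$ for all $l$ and every class $\mathcal C$ of $\sim$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. Let $E_l=\Q(x^1,\dots,x^l)$ and $E_0=\Q$. By homogeneity the transcendence degree of $E_{l+1}/E_l$ is nonincreasing, so it is constant from some $l_0\ge q$ on. Put $E=E_{l_0}$. Also by homogeneity, any $q$ terms have the same linear span as the whole sequence. The admissible vectors $b$ therefore have a basis in $E^q$, and we may assume $b\in E^q$.

Let $T_l\subset\FF^q$ consist of the vectors $(\partial x_i^l/x^l_i)_i$, with $\partial$ a derivation vanishing on $E_{l-1}$. The space $T(x^1,\dots,x^m)$ has a block triangular basis whose diagonal blocks are bases of $T_1,\dots,T_m$. All products of Pl\"ucker coordinates of $T_1,\dots,T_m$ thus occur among its Pl\"ucker coordinates. By Lemma \ref{lem:gauss},
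\begin{equation}\label{eq:chain}
 \sum_{l\le m}h^\circ(T_l)\le h^\circ\big(T(x^1,\dots,x^m)\big)=o(m).
\end{equation}
For $l>l_0$, comparing dimensions shows that $T_l$ does not change if we allow all derivations vanishing on $E$. So $T_l$ is cut out by the logarithmic differentials at $x^l$ of the polynomials over $E$ that vanish at $x^l$. These polynomials do not depend on $l$. Hence the entries of the reduced echelon basis of $T_l$ are fixed rational functions of $x^1,\dots,x^{l_0},x^l$. The value of $h^\circ$ on such an entry is independent of $l$, and it is at most $h^\circ(T_l)$. By \eqref{eq:chain}, all these entries are negligible.

Suppose first that $T_l$, for $l>l_0$, contains only multiples of $(1,\dots,1)$. Then each ratio $x_i^l/x_j^l$ is algebraic over $E$, and it is a root of the same polynomial for all $l>l_0$. Two of these ratios must coincide, so $i\sim j$. There is then only one class, and nothing to prove.

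Otherwise, some fixed row $a^l$ of the echelon basis satisfies $a^l_k\ne a^l_{k'}$ for fixed indices $k,k'$ and all $l>l_0$. Differentiating the relation gives $\sum_ib_ia_i^lx_i^l=0$, and therefore
\begin{equation*}
 \sum_ib_i(a^l_i-a^l_k)x^l_i=0,\qquad l>l_0 .
\end{equation*}
Delete the coordinates with $a_i^l=a_k^l$. The vectors $((a_i^l-a_k^l)x_i^l)_i$ then form a homogeneous sequence with fewer than $q$ coordinates. Negligible factors do not affect $h^\circ$, $\rad^\circ$ or $\sim$, so it is tame. By induction, $\sum_{i\in\mathcal C}b_i(a_i^l-a_k^l)x_i^l=0$. The same holds with $k'$ in place of $k$. Subtracting proves the claim for $l>l_0$, and these terms span the others.
\end{proof}

\subsection{A Covering Lemma}
Let $K$ be a number field and $L\subset K^q$ a subspace of dimension $n$. Choosing a set $I$ of $n$ free coordinates, we describe $L$ by equations
\begin{equation}\label{eq:echelon}
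 x_j=\sum_{i\in I}m_{ij}x_i,\qquad j\notin I.
\end{equation}
We call $L$ \emph{connected} if the pairs $(i,j)$ with $m_{ij}\ne0$ form a connected graph on $\{1,\dots,q\}$. For $x\in L\cap(K^*)^q$ let
\begin{equation*}
 \sigma(x)=1+\max_{i\in I,\,j\notin I}h(m_{ij}x_i/x_j).
\end{equation*}
Products and quotients of vectors are taken coordinatewise. Note that the numbers $m_{ij}x_i/x_j$ are the coefficients in \eqref{eq:echelon} for the subspace $x^{-1}L$.

\begin{lemma}\label{lem:cover}
Fix $q,D,M$ and a function $\psi(m)=o(m)$. There is $C$ with the following property. Let $[K:\Q]\le D$, let $L\subset K^q$ be connected of dimension $n\ge2$, and let $s\ge1$. Suppose that $\mathcal X\subset L\cap(K^*)^q$ satisfies
\begin{equation*}
 \max_ih(x_i)\le Ms,\qquad\sigma(x)>s/2,\qquad\rad(x^1,\dots,x^m)\le\psi(m)s
\end{equation*}
for all $m$ and all $x,x^1,\dots,x^m\in\mathcal X$. Then $\mathcal X$ is covered by $C$ proper subspaces of $L$.
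\end{lemma}

\begin{proof}
Suppose not. Choosing points greedily, for each $\nu$ we find such data $K_\nu,L_\nu,s_\nu,\mathcal X_\nu$ together with $\nu$ points of $\mathcal X_\nu$, any $n$ of which form a basis of $L_\nu$. We may assume that $n$, $I$ and the graph do not depend on $\nu$. By Northcott's theorem $s_\nu\to\infty$.

The ultraproduct $\mathcal X\subset L$ contains an infinite sequence, any $n$ terms of which form a basis of $L$. We may take this sequence homogeneous. Indeed, homogeneity amounts to countably many internal conditions, if each equality between values of $h^\circ$ is expressed by the inequalities $|h-h'|\le s/k$, $k\in\N$. By Ramsey's theorem, any finitely many conditions hold along a subsequence. By countable saturation of the ultraproduct, they can all be met at once. The resulting sequence $(x^l)$ is tame.

Apply Lemma \ref{lem:split} to an equation \eqref{eq:echelon}. A class which does not contain $j$ cannot contain any $i$ with $m_{ij}\ne0$, since the coordinates in $I$ satisfy no relation on $L$. By connectedness there is only one class. So the vectors $x^l/x^1$, $l\le n$, have negligible coordinates once they are scaled to have first coordinate $1$. They form a basis of $(x^1)^{-1}L$. By Cramer's rule all the numbers $m_{ij}x_i^1/x_j^1$ are negligible, which contradicts $\sigma(x^1)>s/2$.
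\end{proof}

\section{Closed Walks and Gaussian Limits}\label{sec:walks}

\subsection{Counting Closed Walks}
A vanishing sum is \emph{minimal} if no proper nonempty subsum vanishes. The aim of this subsection is the following estimate.

\begin{proposition}\label{prop:count}
For $q\ge3$ there is $\kappa\in(0,1/2)$ with the following property. Let $K\subset\CC$ have degree at most $D$, let $w_1,\dots,w_q\in S^1$, and let $B_1,\dots,B_q\subset K\cap S^1$ be finite. The number of $x\in\prod_iB_i$ for which $\sum_iw_ix_i$ is a minimal vanishing sum is at most $C_{q,D}\prod_i|B_i|^{1/2-\kappa}$.
\end{proposition}

Fix $q$ and $D$. We may assume that $K$ is generated by elements of $S^1$, so that it is stable under complex conjugation. Call a finitely valued random vector $X\in(K\cap S^1)^q$ \emph{admissible} if $\sum_iw_iX_i$ is always a minimal vanishing sum, for some such $K$ and $w$. For $0<\theta\le1$ define
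\begin{equation*}
 \Delta_\theta(X)=\Big((2+\theta)\mathsf H(X)-\sum_i\mathsf H(X_i)\Big)_+ .
\end{equation*}
If $\Omega$ is another finitely valued variable, the conditional laws of $X$ given $\Omega$ are admissible. We write $\Delta_\theta(X|\Omega)$ for the average of $\Delta_\theta$ over them. We shall bound $\Delta_\theta$ by revealing a bounded number of variables $\Omega$. Each of them either has small entropy or is essentially known to two coordinates.

\begin{lemma}\label{lem:reveal}
Let $X$ be admissible.
\begin{enumerate}
\item[(a)] $\Delta_\theta(X)\le\Delta_\theta(X|\Omega)+3\mathsf H(\Omega)$.
\item[(b)] If $\mathsf I(X;\Omega|X_i)\le\xi$ and $\mathsf I(X;\Omega|X_j)\le\xi$ for some $i\ne j$, then
\begin{equation*}
 \Delta_{\theta/3}(X)\le\Delta_\theta(X|\Omega)+2\xi+\log2 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=\mathsf H(X)$, $u'=\mathsf H(X|\Omega)$ and $\Sigma=\sum_l\mathsf H(X_l)$. Part (a) follows from $u\le u'+\mathsf H(\Omega)$ and $\mathsf H(X_l)\ge\mathsf H(X_l|\Omega)$. In (b), both $\mathsf I(X_i;\Omega)$ and $\mathsf I(X_j;\Omega)$ are at least $u-u'-\xi$. Hence
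\begin{equation*}
 \Sigma\ge\sum_l\mathsf H(X_l|\Omega)+2(u-u'-\xi)\ge2u+\theta u'-\Delta_\theta(X|\Omega)-2\xi .
\end{equation*}
The other $q-2$ coordinates determine $w_iX_i+w_jX_j\ne0$. By the Sidon property they determine $X$ up to two choices, so we also have
\begin{equation*}
 \Sigma\ge(u-\log2)+2(u-u'-\xi)=3u-2u'-2\xi-\log2 .
\end{equation*}
Average the two bounds with weights $2/(2+\theta)$ and $\theta/(2+\theta)\ge\theta/3$. The terms in $u'$ cancel, and (b) follows.
\end{proof}

\begin{lemma}\label{lem:entropy}
There is $\theta=\theta(q)>0$ such that, for all $\epsilon\in(0,1)$, every admissible $X$ with at most $N\ge2$ values satisfies $\Delta_\theta(X)\le\epsilon\log N+C_{q,D,\epsilon}$.
\end{lemma}

\begin{proof}
Let $L\subset K^q$ be the $K$-span of the values of $X$. We prove the bound by induction on $n=\dim L$, with $\theta=\theta_n=3^{-(n-1)(2+\binom q2)}$. If $n=1$, each coordinate determines $X$, so $\Delta_1(X)=0$ because $q\ge3$.

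Let $n\ge2$. The form $\sum_iw_ix_i$ vanishes on $L$. If $L$ were not connected, it would be a direct sum along a partition of the coordinates, and a proper subsum would vanish. So $L$ is connected. Let $x^0$ be a value of $X$ which minimizes $\sigma$. Replacing $X,w,L$ by $X/x^0,wx^0,(x^0)^{-1}L$, we may assume that
\begin{equation*}
 \sigma_0\coloneqq1+\max_{i,j}h(m_{ij})\le\sigma(x)
\end{equation*}
for all values $x$.

We equip $K^*$ with the pseudometric $h(y/y')$. Let $\diam(x)$ be the diameter of the set of coordinates of $x$, and $\diam_i(x)$ the diameter when $x_i$ is omitted. By connectedness,
\begin{equation*}
 \diam(x)\le2q\sigma(x),\qquad\sigma(x)\le\sigma_0+\diam(x).
\end{equation*}
Each $x_i$ occurs in one of the equations \eqref{eq:echelon}. Solving for it shows that it lies within $3q(\sigma_0+\diam_i(x))$ of another coordinate. Therefore
\begin{equation}\label{eq:omit}
 \sigma(x)\le5q\big(\sigma_0+\diam_i(x)\big),\qquad1\le i\le q.
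\end{equation}
Let $B$ be the set of all coordinates of all values of $X$, so that $|B|\le qN$. Let $\beta(y,t)$ be the number of points of $B$ within distance $t$ of $y$. We keep $L,\sigma,B$ fixed, and each of the following steps is performed conditionally on all that was revealed before.

\smallskip
\emph{Step 1: the scale.} Let $s=s(X)$ be the least power of two with $s\ge\sigma(X)$. Say that $y\in B$ \emph{sees} $s$ if
\begin{equation*}
 s\le40q\sigma_0\qquad\text{or}\qquad\beta(y,3qs)\ge2\beta\big(y,s/(80q)\big).
\end{equation*}
Since $\beta(y,\cdot)$ is nondecreasing with values in $[1,qN]$, a given $y$ sees at most $C_q\log N$ powers of two $s\geq\sigma_0$.

At least two coordinates of $X$ see $s(X)$. Indeed, take two coordinates which do not. Their balls of radius $s/(80q)$ in $B$ both lie in each of their balls of radius $3qs$. If the small balls were disjoint, the center of the less populated one would see $s$. So the two coordinates are within $s/(40q)$ of each other. If at most one coordinate saw $s$, then \eqref{eq:omit} would give $\sigma(X)\le s/4$, which is false.

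We reveal two indices $i,j$ such that $X_i,X_j$ see $s$, using Lemma \ref{lem:reveal}(a). We then reveal $s$, using (b) with $\xi=\log(C_q\log N)$.

\smallskip
\emph{Step 2: a center.} Put $p=\lceil1/\epsilon\rceil$. Choose $t$ uniformly in $\{1,\dots,p\}$, and then $y$ uniformly among the points of $B$ within $4qst$ of $X_1$. Let $\Omega=(t,y)$. Clearly $\mathsf I(X;\Omega|X_1)=0$. The point $y$ lies in the ball of radius $4qst+2qs$ about $X_2$, which lies in the ball of radius $4qs(t+1)$ about $X_1$. Telescoping in $t$,
\begin{equation*}
 \mathsf I(X;\Omega|X_2)\le\E\log\frac{\beta(X_1,4qs(t+1))}{\beta(X_1,4qst)}\le\epsilon\log(qN).
\end{equation*}
We reveal $\Omega$ using (b), and replace $X$ by $X/y$. This does not change $L$ or $\sigma$. Now $h(X_i)\le Ms/2$ for all $i$, where $M=8q(p+1)$.

\smallskip
\emph{Step 3: common poles.} Here we use the ``pinning'' argument from information theory, as in \cite{RT}. For $i\ne j$, let $P_{ij,x}$ be the probability measure which gives mass $\lambda_{\mathfrak p}/(Ms)$ to each common pole $\mathfrak p$ of $x_i$ and $x_j$, and the remaining mass to an extra symbol $*$. Define $Q_{x_i}$ in the same way from all the poles of $x_i$. As $Q_{x_i}(*)\ge1/2$, we have $P_{ij,x}\le2Q_{x_i}$, and likewise $P_{ij,x}\le2Q_{x_j}$.

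Treat the pairs $\{i,j\}$ one after the other. Given $X$, draw independent samples $\pi_1,\pi_2,\dots$ from $P_{ij,X}$. By the chain rule and $\mathsf H(X)\le\log N$, there is $0\le k\le\epsilon\log N$ with
\begin{equation*}
 \mathsf I(X;\pi_{k+1}|\pi_1,\dots,\pi_k)\le1/\epsilon .
\end{equation*}
For $\Omega=(\pi_1,\dots,\pi_k)$ we have
\begin{equation*}
 \mathsf I(X;\Omega|X_i)\le\E\KL\big(P_{ij,X}^{\otimes k}\,\big\|\,Q_{X_i}^{\otimes k}\big)\le k\log2\le\epsilon\log N,
\end{equation*}
and the same holds for $j$. We reveal $\Omega$ using (b). If $\bar P_{ij}$ denotes the law of $\pi_{k+1}$ given $\Omega$, the choice of $k$ means that $\E\KL(P_{ij,X}\|\bar P_{ij})\le1/\epsilon$.

After all pairs have been treated, we use (a) to reveal whether
\begin{equation}\label{eq:KL}
 \KL(P_{ij,X}\|\bar P_{ij})\le\Lambda\coloneqq q^2/\epsilon^2\qquad\text{for all }i\ne j.
\end{equation}
By Markov's inequality this fails with probability at most $\epsilon$. Since $\Delta_\theta\le3\log N$ always holds, the failure contributes at most $3\epsilon\log N$.

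\smallskip
\emph{Step 4: a smaller subspace.} Suppose that \eqref{eq:KL} holds, and let $\mathcal X$ be the set of values which $X$ can still take. Let $t\ge1$. The primes with $\bar P_{ij}(\mathfrak p)\ge e^{-t}\lambda_{\mathfrak p}/(Ms)$ have total weight at most $e^tMs$. For $x\in\mathcal X$, every other common pole of $x_i,x_j$ satisfies $\log(P_{ij,x}/\bar P_{ij})>t$. The positive part of this logarithm has $P_{ij,x}$-mean at most $\Lambda+1$, so these poles have total weight at most $Ms(\Lambda+1)/t$.

The primes at which some nonzero $m_{ij}$ is not a unit have total weight at most $2q^2s$. At any other prime, \eqref{eq:echelon} shows that a pole of one coordinate is also a pole of a second one. Finally, since $\bar x_i=1/x_i$, the zeros of $x_i$ are the complex conjugates of its poles. Hence any $m$ points of $\mathcal X$ satisfy $\rad(x^1,\dots,x^m)\le\psi(m)s$, where
\begin{equation*}
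 \psi(m)=4q^2+2q^2M\inf_{t\ge1}\Big(e^t+\frac{m(\Lambda+1)}t\Big)=o(m).
\end{equation*}
By Lemma \ref{lem:cover}, $\mathcal X$ is covered by $C_{q,D,\epsilon}$ proper subspaces of $L$. We reveal one which contains $X$, using (a), and apply the induction hypothesis.

\smallskip
Part (b) was used $2+\binom q2$ times. Adding up the errors, we get $\Delta_{\theta_n}(X)\le C_q\epsilon\log N+C_{q,D,\epsilon}$. As $\epsilon$ is arbitrary, the induction is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Suppose there are $N\ge2$ solutions, and let $X$ be uniform among them. Lemma \ref{lem:entropy} with $\epsilon=\theta/2$ gives $(2+\theta/2)\log N\le\sum_i\log|B_i|+C_{q,D}$.
\end{proof}

\subsection{Polyspectra in Bounded Rank}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\delta=\norm{c}_\infty$. Let $W_k$ be the sum of $\prod_i|c(a_i)|$ over the $k$-tuples in $A$ which form a minimal vanishing sum. Then $W_1=0$ and $W_2=1$.

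For $k\ge3$, split $A$ according to the sets $wK$ of Lemma \ref{lem:cosets}, and according to the integer $j\ge0$ with $2^{-j-1}<|c(a)|\le2^{-j}$. A piece of level $j$ has at most $4^{j+1}$ points, and it is empty unless $2^{-j}<2\delta$. By Proposition \ref{prop:count}, with $\kappa=\kappa(k)$,
\begin{equation*}
 W_k\le C_{k,r}\Big(\sum_{2^{-j}<2\delta}2^{-j}\,4^{(j+1)(1/2-\kappa)}\Big)^k\le C_{k,r}\,\delta^{2\kappa k}.
\end{equation*}

Every tuple in \eqref{eq:moments} can be partitioned into minimal vanishing sums. By the last bound, the tuples which admit no partition into pairs contribute $O_{q,r}(\delta^{\kappa'})$, for some $\kappa'=\kappa'(q)>0$. For each pairing of $\{1,\dots,q\}$, the tuples compatible with it contribute exactly $1$. The tuples compatible with two given distinct pairings have total weight at most $\sum_a|c(a)|^4\le\delta^2$. So $\E F_c^q$ differs from the number of pairings, which is the $q$-th Gaussian moment, by $O_{q,r}(\delta^{\min(\kappa',2)})$. Apply this to each monomial of $H_q$.
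\end{proof}

\subsection{Convergence to Berry's Model}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:fourth}, (1) and (2) are equivalent, and $\E F_{c_n}^4\le3$. Hence (3) implies (2) by Fatou's lemma.

Assume that (1) holds and (3) fails. By L\'evy's continuity theorem there are $t\in\R$ and $\epsilon>0$ such that $|\mathcal D(tc_n)|\ge\epsilon$ along a subsequence. Theorem \ref{thm:rank} provides $v_n$ with
\begin{equation*}
 |v_n|\le|tc_n|,\qquad|\mathcal D(v_n)|\ge\epsilon/2,\qquad\rank(\supp v_n)\le2t^4e^{t^2}\epsilon^{-2}.
\end{equation*}
The norms $\norm{v_n}$ are at most $|t|$. They are also bounded away from zero, because $\mathcal D(v)\to0$ uniformly as $\norm{v}\to0$. Thus the coefficients of $v_n/\norm{v_n}$ tend to zero uniformly. By Theorem \ref{thm:poly} and the method of moments, $F_{v_n}/\norm{v_n}$ converges in law to a standard Gaussian variable. It follows that $\mathcal D(v_n)\to0$, a contradiction.
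\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:berry}]
We begin with the last assertion. A real linear combination $\sum_jt_jU_{c_n}(y_j)$ equals $F_{c_n'}$, where $c_n'(a)=c_n(a)\sum_jt_je^{ia\cdot y_j}$. We have
\begin{equation*}
 \norm{c_n'}_\infty\to0,\qquad\norm{c_n'}^2\to\int_{S^1}\Big|\sum_jt_je^{ia\cdot y_j}\Big|^2d\mu(a).
\end{equation*}
By Theorem \ref{thm:main}, or trivially if the limit is zero, $F_{c_n'}$ converges to the centered Gaussian law with this variance. So the finite-dimensional distributions converge. All partial derivatives of $U_{c_n}$ have variance at most $1$, and Sobolev embedding gives tightness in $C^\infty(\R^2)$.

If the covariances converge to $J_0$, then $\sum_a|c_n(a)|^2\delta_a$ converges weakly to the uniform measure on $S^1$. That measure has no atoms, so $\norm{c_n}_\infty\to0$ and the above applies. Conversely, convergence in law implies convergence of the covariances, since fourth moments are bounded by \eqref{eq:fourth}.
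\end{proof}

\end{document}
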